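\documentclass[11pt,leqno,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sts}{\mathsf{s}}
\newcommand{\stt}{\mathsf{t}}
\newcommand{\stu}{\mathsf{u}}
\newcommand{\stv}{\mathsf{v}}
\newcommand{\stp}{\mathsf{p}}
\newcommand{\stq}{\mathsf{q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Ptn}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rows}{rows}
\DeclareMathOperator{\cols}{cols}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[Second fundamental theorem for partition algebras]{A short proof
of the integral second fundamental theorem for partition algebras}
\author{Claude}
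\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Bowman, Doty and Martin showed that, over any commutative ring, the
annihilator of tensor space under the diagonal action of a symmetric
group is a cell ideal for the alternating Murphy basis. We deduce their
theorem from two observations about the stabiliser of a basis tensor,
together with the fact that transposing a standard tableau exchanges its
rows and columns. The ordinary and half partition algebras, and all
ground rings, are treated at once.
\end{abstract}
\maketitle

\section*{Introduction}\noindent
The partition algebra $\Ptn_r(n)$ of Martin \cite{Martin} and Jones
\cite{Jones} acts on $\bV^{\otimes r}$, where $\bV$ is a free module of
rank $n$ over a commutative ring $\Bbbk$. Its action commutes with the
diagonal action of the group $W_n$ of permutation matrices, and by
integral Schur--Weyl duality \cite{BDM:SWD} its centraliser is a quotient
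of $\Bbbk W_n$. The same holds for the half partition algebra
$\Ptn_{r+1/2}(n)$ and the subgroup $W_{n-1}$.

Bowman, Doty and Martin \cite[Theorem 7.4]{BDM} determined these
quotients. For $d=n$ or $n-1$, the annihilator of $\bV^{\otimes r}$ in
$\Bbbk W_d$ is the span $I$ of the alternating Murphy basis elements
$y_{\sts\stt}$ whose shape has fewer than $d-r$ rows. Their proof
decomposes tensor space into permutation modules, constructs embeddings
between permutation modules, and adapts an argument of H\"arterich
\cite{Haerterich} which rests on calculations with products of Murphy
elements.

We reprove this result, in full, as Theorem \ref{thm:main}. By the
pigeonhole principle, $I$ annihilates tensor space. The annihilator in
turn is orthogonal to the unsigned Murphy basis elements $x_{\sts\stt}$
whose shape has at least $d-r$ columns. If there are $N$ of these, then
pairing with them maps $\Bbbk W_d/I$ onto $\Bbbk^N$. By transposing
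tableaux one sees that $\Bbbk W_d/I$ is itself free of rank $N$. So the
map is injective, and the annihilator is $I$.

This argument needs only the fact that Murphy's elements form a basis,
which the statement of the theorem already presupposes. Their cellularity
enters only in the assertions that the kernel is a cell ideal and the
image is cellular. To show that little is concealed in these two facts,
we prove both in a short appendix, starting from the Robinson--Schensted
count of pairs of standard tableaux.

Several other proofs are known. Donkin \cite{Donkin20} obtained a more
general result from the polynomial representation theory of general
linear groups and a study of base change. Grinberg \cite[\S2.8]{Grinberg}
gave an elementary treatment of the case $d=n$, in which the ideal is
described by a spanning set and the quotient by pattern avoidance; the
identification with a span of Murphy basis elements is then a separate
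step. The closest argument to the present one is Donkin's second proof
\cite[\S2]{Donkin24}, and the plan of comparing the size of a sign-twisted
ideal with that of an orthogonal complement is already in
\cite[Corollary 2.10]{Donkin24}. There the necessary ranks and splittings
come from Greene's theorem, a lexicographic induction on permutations and
Young's rule over $\mathbb{Q}$. The comparison is made over Artinian
rings and then extended to other rings, and cell ideals are treated
afterwards. Our contribution is to observe that, for the theorem of
\cite{BDM}, all of these steps can be dropped: the two Murphy bases supply
the ranks and splittings, and one determinant deals with every ring. (The
methods of \cite{Donkin24,Grinberg} also yield bases consisting of
permutations, which we do not consider.)

\section{Combinatorics of symmetric groups}\label{sec:comb}\noindent
Throughout, $\Bbbk$ is a commutative ring with $1$. Let $W_d$ be the
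symmetric group on $\{1,\dots,d\}$, acting on the left, and put
$A=\Bbbk W_d$. Let $*$ be the linear extension to $A$ of
$w\mapsto w^{-1}$, and let $\langle\ ,\ \rangle$ be the bilinear form on
$A$ for which $W_d$ is an orthonormal basis.

For a partition $\lambda\vdash d$, let $\rows(\lambda)$ and
$\cols(\lambda)=\lambda_1$ count the rows and columns of its diagram. The
dominance order is given by $\lambda\unlhd\mu$ if
$\lambda_1+\dots+\lambda_k\le\mu_1+\dots+\mu_k$ for all $k$. A
\emph{tableau} $\stt$ of shape $[\stt]=\lambda$ is a bijective filling of
the diagram by $1,\dots,d$, and $W_d$ acts on tableaux through their
entries. A tableau is \emph{row standard} if its rows increase, and
\emph{standard} if its columns do too. A \emph{standard pair} is a pair
$(\sts,\stt)$ of standard tableaux of the same shape. A prime denotes the
transpose of a partition or tableau.

Given tableaux $\sts,\stt$ of the same shape, let $w_{\sts\stt}$ be the
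permutation taking $\stt$ to $\sts$, and let $R_\stt\le W_d$ be the
subgroup preserving each row of $\stt$. Murphy's elements are
\[
 x_{\sts\stt}=w_{\sts\stt}\sum_{w\in R_\stt}w,\qquad
 y_{\sts\stt}=w_{\sts\stt}\sum_{w\in R_\stt}(\sgn w)\,w .
\]
In the notation of \cite{BDM} these are $d(\sts)x_\lambda d(\stt)^{-1}$
and $d(\sts)y_\lambda d(\stt)^{-1}$. For a set $\Omega$ of partitions of
$d$, let $A^y[\Omega]$ be the span of the $y_{\sts\stt}$ over standard
pairs with shape in $\Omega$.

\begin{thm}[Murphy \cite{Murphy92,Murphy95}]\label{thm:Murphy}
\textup{(a)} As $(\sts,\stt)$ runs over the standard pairs, the
$x_{\sts\stt}$ form a $\Bbbk$-basis of $A$, and so do the $y_{\sts\stt}$.

\textup{(b)} The $y$-basis is cellular. That is,
$y_{\sts\stt}^*=y_{\stt\sts}$, and for $a\in A$ and a standard pair
$(\sts,\stt)$ of shape $\lambda$ we have
\[
 a\,y_{\sts\stt}\equiv\textstyle\sum_\stu\gamma_a(\stu,\sts)\,y_{\stu\stt}
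 \pmod{A^y[\rhd\lambda]},
\]
where $\stu$ runs over the standard tableaux of shape $\lambda$ and the
scalars $\gamma_a(\stu,\sts)$ do not depend on $\stt$.
\end{thm}

Suppose that $\Omega$ is closed upwards under dominance. It is immediate
from (b) that $A^y[\Omega]$ is a two-sided ideal, called a \emph{cell
ideal}, and that the remaining $y_{\sts\stt}$ give a cellular basis of the
quotient; see \cite[\S1]{GL}.

For $1\le r<d$ put $\alpha(d,r)=(d-r,1^r)$, so that
$\alpha(d,r)'=(r+1,1^{d-r-1})$. For $\lambda\vdash d$ we have
\begin{equation}\label{eq:hook}
 \lambda\unlhd\alpha(d,r)'\iff\rows(\lambda)\ge d-r .
\end{equation}
Indeed, the left side says that $\lambda_1+\dots+\lambda_k\le r+k$ for all
$k<d-r$. In other words, for each such $k$ there are at least $d-r-k$
boxes below the first $k$ rows, and this is equivalent to the right side.

\section{The $\Bbbk W_d$-module $\bV^{\otimes r}$}\label{sec:module}
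\noindent
Let $\bV$ have basis $\bv_1,\dots,\bv_n$ and let $r\ge1$. We call
$\bv_{i_1}\otimes\dots\otimes\bv_{i_r}$ a \emph{basis tensor}, with
\emph{values} $i_1,\dots,i_r$. The group $W_n$ permutes the basis tensors
by
\[
 w(\bv_{i_1}\otimes\dots\otimes\bv_{i_r})
 =\bv_{w(i_1)}\otimes\dots\otimes\bv_{w(i_r)},
\]
so a permutation fixes a basis tensor precisely when it fixes each of its
values.

Fix $\eps\in\{0,1/2\}$ and let $d=n-2\eps\ge1$. Restricting the action to
$W_d$ gives a representation
\[
 \Phi_{n,r+\eps}\colon A\to\End_\Bbbk(\bV^{\otimes r}).
\]
For $\eps=1/2$ this is also the action on $\bV^{\otimes r}\otimes\bv_n$,
the module for the half partition algebra, because $W_{n-1}$ fixes $\bv_n$.

If $r\ge d$ then some basis tensor has trivial stabiliser in $W_d$, so
$\Phi_{n,r+\eps}$ is injective. We therefore assume that $r<d$. The basis
tensors with $r$ distinct values, all at most $d$, form one $W_d$-orbit,
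and the stabiliser of $\bv_{d-r+1}\otimes\dots\otimes\bv_d$ is the Young
subgroup $W_{d-r}$ of type $\alpha(d,r)$. We identify their span with the
corresponding permutation module $M^{\alpha(d,r)}$.

\section{The annihilator of $\bV^{\otimes r}$}\label{sec:ann}\noindent
We compare the stabiliser of a basis tensor with the group $R_\stt$. If
$\stt$ has few rows, every such stabiliser shares a transposition with
$R_\stt$. If $\stt$ has many columns, some stabiliser lies inside
$R_\stt$. The first observation is the pigeonhole argument of
\cite[Proposition 7.1]{BDM}.

\begin{lem}\label{lem:rows}
If $\sts,\stt$ have shape $\lambda$ and $\rows(\lambda)<d-r$, then
$y_{\sts\stt}$ annihilates $\bV^{\otimes r}$.
\end{lem}

\begin{proof}
Let $v$ be a basis tensor. At least $d-r$ entries of $\stt$ are not values
of $v$, so two of these lie in the same row. Their transposition $\tau$
belongs to $R_\stt$ and fixes $v$. Hence the terms of $y_{\sts\stt}v$
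indexed by $w$ and $w\tau$ cancel.
\end{proof}

\begin{lem}\label{lem:cols}
If $\sts,\stt$ have shape $\lambda$ and $\cols(\lambda)\ge d-r$, then
$\langle x_{\sts\stt},a\rangle=0$ for all $a\in\ann_A M^{\alpha(d,r)}$.
\end{lem}

\begin{proof}
At most $r$ entries of $\stt$ lie below the first row, so some basis
tensor $v\in M^{\alpha(d,r)}$ has all of them among its values. Its
stabiliser $H$ in $W_d$ is contained in $R_\stt$, so $w_{\sts\stt}R_\stt$
is a disjoint union of cosets $gH$. The sum of the coefficients of $a$
over $gH$ is the coefficient of $gv$ in $av$, which is zero.
\end{proof}

We can now prove the main result.

\begin{thm}[{\cite[Theorem 7.4]{BDM}}]\label{thm:main}
Let $\Bbbk$ be any commutative ring, let $d=n-2\eps$ with
$\eps\in\{0,1/2\}$, and let $1\le r<d$.

\textup{(a)} The kernel of $\Phi_{n,r+\eps}$ is the cell ideal
$A^y[\ntrianglelefteq\alpha(d,r)']$. It has a cellular basis consisting of
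the $y_{\sts\stt}$, for the standard pairs whose shape has fewer than
$d-r$ rows.

\textup{(b)} The images of the $y_{\sts\stt}$, for the standard pairs
whose shape has at least $d-r$ rows, form a cellular basis of
$\im\Phi_{n,r+\eps}$. In particular, the kernel and image are free
$\Bbbk$-modules whose ranks do not depend on $\Bbbk$.

\textup{(c)} $\ker\Phi_{n,r+\eps}=\ann_A\bV^{\otimes r}
=\ann_A M^{\alpha(d,r)}$.
\end{thm}

\begin{proof}
Put $I=A^y[\ntrianglelefteq\alpha(d,r)']$. This is a cell ideal, since its
set of shapes is closed upwards, and by \eqref{eq:hook} these are the
shapes with fewer than $d-r$ rows. Let $P$ be the set of standard pairs
whose shape has at least $d-r$ columns, and define
\[
 \pi\colon A\to\Bbbk^P,\qquad
 \pi(a)=\bigl(\langle x_{\sts\stt},a\rangle\bigr)_{(\sts,\stt)\in P}.
\]
Lemmas \ref{lem:rows} and \ref{lem:cols} give
\begin{equation}\label{eq:chain}
 I\subseteq\ker\Phi_{n,r+\eps}\subseteq\ann_A M^{\alpha(d,r)}
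 \subseteq\ker\pi .
\end{equation}

By Theorem \ref{thm:Murphy}(a), the coefficient vectors of all the basis
elements $x_{\sts\stt}$ are the rows of an invertible matrix. The matrix
of $\pi$ consists of some of these rows, so $\pi$ is surjective. By
Theorem \ref{thm:Murphy}(a) again, $A/I$ has a basis indexed by the
standard pairs whose shape has at least $d-r$ rows, and these are exactly
the transposes of the pairs in $P$.

The surjection $A/I\to\Bbbk^P$ induced by $\pi$ is therefore given by a
square matrix. This matrix has a right inverse, so its determinant is a
unit and it is invertible. Hence $\ker\pi=I$, and equality holds
throughout \eqref{eq:chain}. This proves (a) and (c). Part (b) follows
because $\im\Phi_{n,r+\eps}\cong A/I$ is the quotient by a cell ideal.
\end{proof}

\begin{example}
Let $r=1$ and $\eps=0$. The pairs in $P$ have shape $(n)$ or $(n-1,1)$.
All rows and columns of the matrix $\Phi_{n,1}(a)$ have the same sum, and
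$\pi(a)$ records this sum together with the $(n-1)^2$ entries outside the
first row and column. So $\pi$ gives the familiar coordinates on the span
of the permutation matrices.
\end{example}

As in \cite{BDM}, Schur--Weyl duality transfers the theorem to the
centraliser algebras. This is the only point at which we use it.

\begin{cor}\label{cor:main}
The algebras $\End_{\Ptn_r(n)}(\bV^{\otimes r})$ and
$\End_{\Ptn_{r+1/2}(n)}(\bV^{\otimes r})$ are cellular over every
commutative ring.
\end{cor}

\begin{proof}
The main theorem of \cite{BDM:SWD} states that
$\End_{\Ptn_{r+\eps}(n)}(\bV^{\otimes r})=\im\Phi_{n,r+\eps}$. Apply
Theorem \ref{thm:main}(b) if $r<d$, and Theorem \ref{thm:Murphy} if
$r\ge d$.
\end{proof}

\appendix
\section{A proof of Murphy's theorem}\noindent
A reader who accepts Theorem \ref{thm:Murphy} needs nothing further. We
prove it here assuming only that there are $d!$ standard pairs
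\cite{Schensted}. The idea of pairing the two families triangularly goes
back to Murphy \cite{Murphy92,Murphy95}; see also
\cite[\S6.8]{Grinberg:notes}.

From the definitions, for any tableaux $\sts,\stt$ of the same shape and
any $g,h\in W_d$,
\begin{equation}\label{eq:translate}
 y_{\sts\stt}^*=y_{\stt\sts},\qquad
 g\,y_{\sts\stt}\,h^{-1}=y_{g\sts,\,h\stt},
\end{equation}
and reordering a row of $\sts$ or $\stt$ changes $y_{\sts\stt}$ at most by
a sign.

Let $c_\stt(i)$ be the number of the column of $\stt$ containing $i$, and
order the words $c_\stt=(c_\stt(1),\dots,c_\stt(d))$ lexicographically.
Write $\stq\preceq\stt$ if $[\stq]\unlhd[\stt]$ and $c_\stq\le c_\stt$.
This relation is transitive. It is a partial order on standard tableaux,
since these are determined by their words, and we order standard pairs
componentwise. Put $f_{\sts\stt}(a)=\langle x_{\sts'\stt'},a\rangle$. This
is the sum of the coefficients of $a$ over the permutations that carry
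each column of $\stt$ onto the corresponding column of $\sts$.

\begin{lem}\label{lem:triangular}
Let $(\sts,\stt)$ be a standard pair, and let $\stp,\stq$ be row standard
tableaux of a common shape. Then $f_{\sts\stt}(y_{\sts\stt})=1$, and
$f_{\sts\stt}(y_{\stp\stq})=0$ unless $\stp\preceq\sts$ and
$\stq\preceq\stt$.
\end{lem}

\begin{proof}
Only $w_{\sts\stt}$ matches both the rows and the columns of $\stt$ with
those of $\sts$, which gives the first claim.

Suppose that $f_{\sts\stt}(y_{\stp\stq})\ne0$. No two numbers share both a
row of $\stq$ and a column of $\stt$, since otherwise right multiplication
by their transposition would cancel the terms in pairs. So the first $k$
rows of $\stq$ contain at most $k$ entries from each column of $\stt$, and
hence no more entries than the first $k$ rows of $\stt$. Thus
$[\stq]\unlhd[\stt]$. If $c_\stq>c_\stt$, let $i$ be the first position
where the words differ, and let $j$ be the entry of $\stq$ in the same row
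as $i$ and in column $c_\stt(i)<c_\stq(i)$. Then $j<i$, so
$c_\stt(j)=c_\stq(j)=c_\stt(i)$. Now $i$ and $j$ share a row of $\stq$ and
a column of $\stt$, a contradiction. Therefore $\stq\preceq\stt$. Since
$f_{\sts\stt}(y_{\stp\stq})=f_{\stt\sts}(y_{\stq\stp})$, also
$\stp\preceq\sts$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Murphy}]
(a) By the lemma, the matrix
$(\langle x_{\sts'\stt'},y_{\stp\stq}\rangle)$, indexed by standard pairs,
is unitriangular. It is the product of the $d!\times d!$ matrices
$(\langle x_{\sts'\stt'},w\rangle)$ and $(\langle w,y_{\stp\stq}\rangle)$,
where $w$ runs over $W_d$. Both are therefore invertible.

(b) Let $\stp,\stq$ be row standard of the same shape. We claim that every
basis element $y_{\sts\stt}$ occurring in the expansion of $y_{\stp\stq}$
has $\stq\preceq\stt$. If not, take a minimal counterexample
$(\sts,\stt)$. Every other $y_{\stu\stv}$ that occurs is killed by
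$f_{\sts\stt}$, as otherwise the lemma and minimality give
$\stq\preceq\stv\preceq\stt$. So the coefficient of $y_{\sts\stt}$ is
$f_{\sts\stt}(y_{\stp\stq})$, which is zero by the lemma. This
contradiction proves the claim.

By the claim and \eqref{eq:translate}, $A^y[\rhd\lambda]$ is a two-sided
ideal. Now let $\stq$ be the standard tableau of shape $\lambda$ with the
greatest word. For $g\in W_d$, sorting the rows of $g\sts$ and applying
the claim gives
\[
 g\,y_{\sts\stq}=y_{g\sts,\,\stq}\equiv
 \textstyle\sum_\stu\gamma_g(\stu,\sts)\,y_{\stu\stq}
 \pmod{A^y[\rhd\lambda]}
\]
for some scalars $\gamma_g(\stu,\sts)$. Multiplying on the right by
$w_{\stq\stt}$ replaces $\stq$ by $\stt$ and leaves the scalars unchanged.
The case of general $a\in A$ follows by linearity.
\end{proof}

\end{document}
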